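\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\U{{\cal U}}
\def\n{\hat{\bf n}}
\def\x{{\bf x}}
\def\bk{{\bf k}}
\def\bz{\boldsymbol{\zeta}}

\begin{document}

\title{Exact Particle Creation from the $T$-Vacuum in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besides the cosmological vacuum, the radiation dominated universe admits a $T$-vacuum, associated with a spherically symmetric form of its metric. Particle creation between these states has so far been studied in two dimensions, for $s$-waves, and with approximate modes deep inside the Hubble radius. We solve the four dimensional problem exactly. We find a complete orthonormal set of modes, for all angular momenta and on the whole spacetime, and show that cosmological observers count $(\pi-2)/4\pi^2$ particles per e-fold of frequency in every partial wave. Inside the Hubble radius we obtain the two point function and the stress tensor in closed form. The state there is thermal with respect to dilatations, with local temperature $H/(\pi\sqrt{1-H^2R^2})$. Outside, it is Hadamard nowhere, and we prove that the same holds for every state of polynomial growth that agrees with it inside. Finally, we construct states which are Hadamard everywhere and reproduce the $T$-vacuum up to any given distance from the Hubble radius. Their stress tensor follows from a four dimensional Schwarzian formula, which we use to bound their energy density in a multi-stage universe.
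\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum field in curved spacetime has in general no preferred vacuum. Different notions of time select different positive frequency modes, and the vacuum of one set contains particles of the other. This fact underlies particle creation by the expanding universe \cite{parker}, the Hawking effect \cite{hawking} and the Unruh effect \cite{unruh}. Whenever a new vacuum is proposed, one wants to know its particle content, what it looks like locally, and where it has the Hadamard short distance behavior needed to renormalize the stress tensor \cite{wald}.

One such state, the $T$-vacuum of the radiation dominated universe, was introduced by Modak \cite{modak1,modak2} by means of new coordinates $(T,R)$. The review \cite{review} estimates the particle numbers in two dimensions and for $s$-waves, using a low frequency approximation and cut-offs. It leaves open both the full spectrum and the four dimensional problem for cosmological observers. The $(T,R)$ frame was later linked to the static observers of the preceding de Sitter stage \cite{salazar}. The most complete treatment known to us is that of Astilla, Modak and Salazar \cite{ams}. For angular momentum $l>0$ the field equation does not separate in $T$ and $R$, and these authors use unnormalized approximate modes, valid deep inside the Hubble radius. They obtain a time dependent particle number and leave renormalization for future work.

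In this article we answer the three questions above in four dimensions and without approximation. We obtain (i) the exact modes for all $l$, the Bogolyubov coefficients and the spectra in both frames, (ii) the two point function, temperature and stress tensor inside the Hubble radius, (iii) a proof that no continuation of this state with polynomial growth is Hadamard at any point outside, and (iv) regular states that reproduce it slightly further inside. Some earlier conclusions are changed by the exact solution, and we point these out as we go.

Several of our tools are borrowed. Superposing plane waves of arbitrary profile goes back to Whittaker \cite{whittaker}, and fixing a state by its behavior at null infinity is standard \cite{dmp}. The basis in which we diagonalize the Bogolyubov transformation is of Unruh's type \cite{unruh}, and the resulting mixing is that of Azizi's two dimensional $\kappa$-vacua \cite{azizi}. It is also well known that a thermal state at the wrong temperature is singular {\em on} a horizon \cite{kaywald,abd}. Result (iii) concerns the entire region {\em beyond} the corresponding null surface, and we know of no earlier statement of this kind.

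Our background is the spatially flat FRW spacetime
\be
ds^2=a^2(\eta)\,(d\eta^2-d\x^2),
\ee
on which a massless scalar $\Phi$ with curvature coupling $\xi$ propagates as a test field.

Section \ref{sec:pc} contains the modes and the particle content. Section \ref{sec:local} treats local quantities on both sides of the Hubble radius. Section \ref{sec:multi} constructs the regular states and follows them through the other expansion stages, and Section \ref{sec:disc} concludes. The longer calculations are in the appendices.

\section{Particle creation in the radiation stage}
\label{sec:pc}

\subsection{The two frames}

As in \cite{smp,review}, inflation with Hubble constant ${\cal H}$ ends at $\eta_r=e^{-1/2}/{\cal H}$, after which
\be
a=\kappa\eta,\qquad \kappa={\cal H}e,\qquad H=\frac{1}{a\eta}.
\ee
Until Section \ref{sec:multi} we use this scale factor for all $\eta>0$. With $u=\eta-r$ and $v=\eta+r$, the coordinates of \cite{modak1} are
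\be
U=T-R=\U(u),\qquad V=T+R=\U(v),\qquad \U(s)=\frac{\kappa}{2}\,s|s| .
\label{U}
\ee
The Hubble radius is the null cone $r=\eta$. In the sub-Hubble region I ($r<\eta$) one has $ar=R$, and we write $w=HR=r/\eta$. In the super-Hubble region II ($r>\eta$) one has $ar=T$.

The Ricci scalar vanishes, so for every $\xi$ the field $\chi=a\Phi$ obeys the flat wave equation. Products of the vectors $x^\mu=(\eta,\x)$ are taken with the flat metric $\eta_{\mu\nu}$. For a unit vector $\n$ we put $n^\mu=(1,\n)$ and
\be
s=n\cdot x=\eta-\n\cdot\x ,
\ee
which ranges over $[u,v]$ as $\n$ ranges over the sphere. The cosmological modes, orthonormal for the measure $d\omega\,d\n$, are
\be
\varphi_{\omega\n}=\sqrt{\frac{\omega}{16\pi^3}}\;e^{-i\omega s}.
\label{phi}
\ee
Their annihilation operators $a_{\omega\n}$ define the cosmological vacuum $|0_{\rm C}\rangle$.

\subsection{Exact modes in $(T,R)$ frame}

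Since $n^\mu$ is null, any function of $s$ solves the wave equation (as a distribution, if it is not smooth). We can therefore avoid separating variables and consider
\be
\psi_{\Omega\n}=\sqrt{\frac{\Omega}{16\pi^3}}\;\U'(s)\,e^{-i\Omega\,\U(s)},\qquad \Omega>0 .
\label{psi}
\ee
Let $\psi_{\Omega lm}=\int d\n\,Y_{lm}(\n)\psi_{\Omega\n}$, with real spherical harmonics, and define $\varphi_{\omega lm}$ likewise. The addition theorem and one integration by parts give
\begin{align}
\psi_{\Omega lm}&=\sqrt{\frac{\Omega}{4\pi}}\,\frac{Y_{lm}(\theta,\phi)}{r}\int_u^v ds\,P_l\Big(\frac{\eta-s}{r}\Big)\,\U'(s)\,e^{-i\Omega\,\U(s)}\label{pw1}\\
&=\frac{Y_{lm}(\theta,\phi)}{i\sqrt{4\pi\Omega}\;r}\left[e^{-i\Omega(T-R)}-(-1)^le^{-i\Omega(T+R)}-\frac1r\int_u^v ds\,P_l'\Big(\frac{\eta-s}{r}\Big)e^{-i\Omega\,\U(s)}\right].
\label{pw2}
\end{align}
Three properties identify these as the modes of the $(T,R)$ frame.

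First, for $l=0$ the last term vanishes. After division by $a$ we recover the $s$-waves of \cite{review}, namely $e^{-i\Omega(T\mp R)}/R$ in region I and $e^{-i\Omega(T\mp R)}/T$ in region II, in the combination which is regular at the centre.

Second, putting $s=\eta-r\mu$ in \eqref{pw1} gives, in region I,
\be
\frac{\psi_{\Omega lm}}{a}=\sqrt{\frac{\Omega}{4\pi}}\,Y_{lm}\,e^{-i\Omega T}\int_{-1}^{1}d\mu\,P_l(\mu)(1-w\mu)\,e^{i\Omega R\left[\mu+\frac w2(1-\mu^2)\right]} .
\ee
As $w\to0$ at fixed $\Omega R$ the integral tends to $2i^lj_l(\Omega R)$. These are the approximate modes of \cite{ams}, now with their normalization.

Third, the Fresnel integral $\int_0^s e^{-i\Omega\U}$ is bounded by a constant times $(\kappa\Omega)^{-1/2}$. A further integration by parts then bounds the last term of \eqref{pw2} by $C_l/(r\sqrt{\kappa\Omega})$, uniformly in $\eta$. At large $r$ the modes thus have the time dependence $e^{-i\Omega T}$. Appendix \ref{app:unique} proves the converse: {\em a continuous solution with
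\be
r\chi=e^{-i\Omega T}\left(c_1e^{i\Omega R}+c_2e^{-i\Omega R}\right)Y_{lm}+o(1)\quad\text{as } r\to\infty,
\label{asym}
\ee
uniformly in time and angle, is a multiple of $\psi_{\Omega lm}$}.

The modes \eqref{pw2} are continuous across $r=\eta$ for every $l$. It was argued in \cite{review,ams} that modes with $l>0$ are trapped, because the potential $l(l+1)/[R^2(1-H^2R^2)]$ diverges there. However, $1-H^2R^2=uv/\eta^2$, so the divergence is of the integrable type $|U|^{-1/2}$. It only reflects the vanishing of $dU/du$ at $u=0$.

\subsection{Bogolyubov coefficients and particle content}

Both \eqref{phi} and \eqref{psi} depend on position only through $s$. The transformation between them therefore does not mix directions, and {\em it is the same for all $l$ and $m$}. Since $\U$ is odd,
\be
\frac1{2\pi}\int_{-\infty}^{\infty} ds\,e^{i\omega s-i\Omega\U(s)}=\frac{g(-z)}{\sqrt{\pi\kappa\Omega}},\qquad z=\frac{\omega}{\sqrt{\pi\kappa\Omega}},\qquad g(z)=\int_0^\infty dt\,\cos\Big(\pi zt+\frac{\pi t^2}{2}\Big),
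\ee
where $g$ is the usual auxiliary Fresnel function. Inverting the Fourier transform and differentiating in $s$, we get $\psi_\Omega=\int_0^\infty d\omega\,(\alpha_{\Omega\omega}\varphi_\omega+\beta_{\Omega\omega}\varphi_\omega^*)$ with\footnote{The expressions in \cite{review} contain incomplete gamma functions of real argument and differ from \eqref{ab}. Rotating the contour also rotates the lower limit, since $\int_{x_0}^\infty x^{c-1}e^{-bx}dx=b^{-c}\,\Gamma(c,bx_0)$.}
\be
\alpha_{\Omega\omega}=\frac{z\,g(-z)}{\sqrt{\Omega\omega}},\qquad \beta_{\Omega\omega}=-\frac{z\,g(z)}{\sqrt{\Omega\omega}} .
\label{ab}
\ee

To count particles it is better to use the homogeneity of $\U$. For real $\nu$ we make the unitary changes of basis
\be
\varphi_\nu=\int_0^\infty\frac{d\omega}{\sqrt{2\pi\omega}}\,\omega^{i\nu}\varphi_\omega,\qquad
\psi_\nu=\int_0^\infty\frac{d\Omega}{\sqrt{4\pi\Omega}}\Big(\frac{\kappa\Omega}{2}\Big)^{i\nu/2}\psi_\Omega .
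\label{mellin}
\ee
Appendix \ref{app:bog} shows that $\psi_\nu=A_\nu\varphi_\nu+B_\nu\varphi_{-\nu}^*$, where
\be
|A_\nu|^2-|B_\nu|^2=1,\qquad A_\nu B_{-\nu}=A_{-\nu}B_\nu,\qquad
|B_\nu|^2=\frac{1}{4\cosh(\pi\nu/2)}-\frac{1}{8\cosh^2(\pi\nu/4)} .
\label{AB}
\ee
This is a bounded Bogolyubov transformation with bounded inverse. Hence {\em the modes \eqref{psi} are orthonormal and complete}, because the modes \eqref{phi} are. Their annihilation operators $b_{\Omega lm}$ define the four dimensional $T$-vacuum $|0_{\rm T}\rangle$.

In each partial wave, $\langle0_{\rm T}|a_\nu^\dagger a_{\nu'}|0_{\rm T}\rangle$ and $\langle0_{\rm C}|b_\nu^\dagger b_{\nu'}|0_{\rm C}\rangle$ both equal $|B_\nu|^2\delta(\nu-\nu')$. We return to frequencies through $a_\omega=(2\pi\omega)^{-1/2}\int d\nu\,\omega^{i\nu}a_\nu$ and use
\be
\int_{-\infty}^\infty\frac{e^{i\nu L}\,d\nu}{\cosh(\pi\nu/2)}=\frac{2}{\cosh L},\qquad
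\int_{-\infty}^\infty\frac{e^{i\nu L}\,d\nu}{\cosh^2(\pi\nu/4)}=\frac{16L}{\pi\sinh 2L}.
\ee
With $L=\ln(\omega'/\omega)$, the result is
\be
\langle0_{\rm T}|a^\dagger_{\omega lm}a_{\omega'l'm'}|0_{\rm T}\rangle=\frac{\delta_{ll'}\delta_{mm'}}{4\pi\sqrt{\omega\omega'}}\left[\frac1{\cosh L}-\frac{4L}{\pi\sinh 2L}\right].
\ee
Its diagonal is the number of particles per unit frequency found by cosmological observers. For the $(T,R)$ particles in the cosmological vacuum, the normalization in \eqref{mellin} supplies an extra factor $1/2$. Therefore, {\em in every partial wave and at every frequency,}
\be
\langle n_\omega\rangle_{\rm T}=\frac{\pi-2}{4\pi^2\,\omega},\qquad \langle n_\Omega\rangle_{\rm C}=\frac{\pi-2}{8\pi^2\,\Omega}.
\label{spectra}
\ee

These spectra need no cut-off and do not depend on ${\cal H}$. They also hold in two dimensions for the modes $e^{-i\omega u}$ and $e^{-i\Omega U}$, which are related by the same Fourier transform. Their integrals diverge logarithmically, so the two quantizations are unitarily inequivalent even within one partial wave. They are independent of time, as they must be, because the Klein-Gordon product of exact solutions is conserved. The time dependence obtained in \cite{ams} from approximate modes is thus absent in the exact theory.

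\section{Local properties of the $T$-vacuum}
\label{sec:local}

\subsection{Two point function and stress tensor}

For the moment let $\U$ in \eqref{psi} be {\em any} smooth function with $\U'>0$. The mode integral for $W(x,\tilde x)=\langle\chi(x)\chi(\tilde x)\rangle$ is
\be
W_\U=\int d\n\int_0^\infty d\Omega\;\psi_{\Omega\n}(x)\psi^*_{\Omega\n}(\tilde x)=-\frac1{16\pi^3}\int d\n\;\partial_s\partial_{\tilde s}\ln\big[\U(s)-\U(\tilde s)-i0\big],
\ee
where $\tilde s=n\cdot\tilde x$. The choice $\U(s)=s$ gives the function $W_{\rm C}$ of the cosmological vacuum, so that
\be
D\equiv W_\U-W_{\rm C}=-\frac1{16\pi^3}\int d\n\;\Delta(s,\tilde s),\qquad
\Delta=\partial_s\partial_{\tilde s}\ln\frac{\U(s)-\U(\tilde s)}{s-\tilde s}.
\label{D}
\ee
A state is Hadamard near $x_0$ precisely when $W-W_{\rm C}$ is smooth near $(x_0,x_0)$. Now $W_\U$ is a positive bi-solution by construction. It has the correct commutator because $D$ is symmetric, and $D$ is smooth. Thus {\em every smooth $\U$ with $\U'>0$ defines a Gaussian Hadamard state}.

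Let $S=\U'''/\U'-\frac32(\U''/\U')^2$ be the Schwarzian derivative. Appendix \ref{app:delta} gives
\be
\Delta=\frac S6+\frac{4S^2+S''}{240}\,(s-\tilde s)^2+O\big((s-\tilde s)^4\big),
\label{Dexp}
\ee
with $S$ evaluated at the midpoint. At coincidence, therefore, $\Delta=S/6$ and $\partial_s\partial_{\tilde s}\Delta=(S''-S^2)/30$.

We denote by ${\cal T}_{\mu\nu}$ the renormalized stress tensor minus its value in $|0_{\rm C}\rangle$, and by ${\cal E}={\cal T}_{\eta\eta}/a^2$ the corresponding energy density. This difference has no renormalization ambiguity and is found by applying the classical expression to $D$ \cite{wald}. For $\xi=1/6$ that expression is
\be
a^2T_{\mu\nu}=\partial_\mu\chi\,\partial_\nu\chi-\tfrac12\eta_{\mu\nu}(\partial\chi)^2+\tfrac16\left(\eta_{\mu\nu}\partial^2-\partial_\mu\partial_\nu\right)\chi^2 .
\ee
The terms with $\eta_{\mu\nu}$ drop out because $n^\mu$ is null. The others replace $\Delta$ in \eqref{D} by $n_\mu n_\nu[(S''-S^2)/30-S''/36]$, and we arrive at
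\be
{\cal T}_{\mu\nu}=\frac{1}{2880\pi^3a^2}\int d\n\;n_\mu n_\nu\,\big(6S^2-S''\big)\Big|_{s=n\cdot x},\qquad
{\cal E}=\frac{1}{1440\pi^2a^4r}\int_u^v ds\,\big(6S^2-S''\big).
\label{schw}
\ee
This is a four dimensional counterpart of the Fulling-Davies formula ${\cal T}_{uu}=-S/24\pi$ \cite{fd}.

For other couplings one adds $(\xi-\frac16)(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu+G_{\mu\nu})[D(x,x)/a^2]$, where $G_{tt}=3H^2$. In the radiation stage this changes the energy density by
\be
\frac{\xi-1/6}{a^4}\left(\frac3\eta\,\partial_\eta-\frac{3}{\eta^2}-\nabla^2\right)D(x,x),\qquad D(x,x)=-\frac{1}{48\pi^2r}\int_u^vS\,ds .
\label{xi}
\ee

\subsection{Sub-Hubble region}

We return to the function \eqref{U}. In region I only positive $s$ occur, and there $\U$ is smooth with $\U'>0$. One finds $\Delta=-(s+\tilde s)^{-2}$. Since $\int d\n\,(n\cdot y)^{-2}=4\pi/y^2$ for timelike $y$,
\be
W_{\rm T}(x,\tilde x)=W_{\rm C}(x,\tilde x)+\frac{1}{4\pi^2}\,\frac{1}{(\eta+\tilde\eta)^2-|\x+\tilde\x|^2}.
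\label{WT}
\ee
All partial waves add up to a single image term, and {\em the $T$-vacuum is Hadamard throughout region I}.

Equation \eqref{WT} is also forced by symmetry. Lorentz transformations of $x^\mu$ preserve region I and can bring any of its points to $r=0$, where only $s$-waves contribute. A smooth Lorentz invariant $D$ is thus fixed by its $s$-wave part, and \eqref{WT} is the only such completion of the $s$-wave theory.

Next write $x=e^\tau X$ and $\tilde x=e^{\tilde\tau}\tilde X$, with $X^2=\tilde X^2=1$ and $X\cdot\tilde X=\cosh\sigma$. Then
\be
e^{\tau+\tilde\tau}\,W_{\rm T}=\frac1{8\pi^2}\left[\frac{1}{\cosh\sigma-\cosh(\tau-\tilde\tau-i0)}+\frac1{\cosh\sigma+\cosh(\tau-\tilde\tau)}\right].
\ee
As a function of $\tau-\tilde\tau$, the bracket is analytic in the strip $-\pi<{\rm Im}(\tau-\tilde\tau)<0$, and its continuation is even and has period $i\pi$. This is the KMS condition at inverse temperature $\pi$ for the dilatations $\tau\to\tau+{\rm const}$. Their orbits are the lines of constant $R/T$, along which proper time is $ae^\tau d\tau$. Hence {\em the $T$-vacuum is exactly thermal in region I with respect to this flow, with local temperature}
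\be
\Theta=\frac{1}{\pi a e^{\tau}}=\frac{H}{\pi\sqrt{1-H^2R^2}} .
\label{temp}
\ee
The cosmological vacuum, which is the first term alone, is known to be thermal for the same flow \cite{buchholz}, at half this temperature. The spectrum \eqref{spectra} is not Planckian because it counts quanta of a different time, $\eta$.

For the stress tensor we have $S=-3/(2s^2)$ and $6S^2-S''=45/(2s^4)$. The angular integral in \eqref{schw} is $\int d\n\,n_\mu n_\nu s^{-4}=\frac16\partial_\mu\partial_\nu(4\pi/x^2)$, so for $\xi=1/6$
\be
{\cal T}_{\mu\nu}=\frac{4x_\mu x_\nu-x^2\eta_{\mu\nu}}{96\pi^2a^2\,(x^2)^3}.
\label{TT}
\ee
This is a radiation fluid moving outward with velocity $w=HR$ relative to the cosmological observers. The anisotropy they see in the stress tensor is therefore a pure Doppler effect. The rest frame density is $\frac{\pi^2}{30}[\Theta^4-(\Theta/2)^4]$. It agrees with the known thermal stress tensor of the open Einstein universe \cite{bunch,cd}, to which region I is conformal, and this checks \eqref{schw} independently.

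Adding \eqref{xi}, with $D(x,x)=1/(16\pi^2x^2)$, we get for arbitrary coupling
\be
{\cal E}=\frac{H^4}{96\pi^2}\;\frac{3+w^2+(1-6\xi)(15-10w^2+3w^4)}{(1-w^2)^3}.
\label{rho}
\ee

\subsection{Super-Hubble region}
\label{sec:nogo}

The function $D(x,x)$ diverges as $r\to\eta$, so the state is not Hadamard on the Hubble radius. This is already so in two dimensions, where ${\cal T}_{uu}=1/(16\pi u^2)$ in the regular coordinate $u$. The Hadamard property reported in \cite{modak2} thus holds only away from $u=0$.

In two dimensions the state is regular again for $u<0$. One might expect the same in four dimensions, or hope to arrange it by changing the state in region II. This turns out to be impossible. Consider any state, not necessarily pure, Gaussian or spherically symmetric, whose two point distribution $W$ satisfies two conditions:
\begin{itemize}
\item[(a)] $W=W_{\rm T}$ when both points lie in some neighborhood of the worldline $r=0$, $0<\eta<\infty$.
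\item[(b)] The equal time two point functions of $\chi$ and $\partial_\eta\chi$ have at most polynomial growth, in the sense that they are tempered distributions on each slice of constant $\eta$.
\end{itemize}
{\em Then the state is not Hadamard near any point with $r\ge\eta$.}

The proof is in Appendix \ref{app:nogo}. Its idea is that the image term in \eqref{WT} tests the Fourier transform of a source at {\em imaginary} frequencies. Given a point $x_0$ of region II, we build a source on the central worldline whose transform, at real frequencies, is large only on a negative frequency wave packet passing through $x_0$. If the state were Hadamard near $x_0$, this packet would almost annihilate it. But analyticity makes the transform large at imaginary frequencies too, and positivity of the state then gives a contradiction.

The $T$-vacuum satisfies (a) trivially. It satisfies (b) because $|0_{\rm C}\rangle$ does and the coefficients \eqref{AB} are bounded. We conclude that {\em the set on which the four dimensional $T$-vacuum is Hadamard is exactly the interior of the Hubble radius}.

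\section{Regular states in multi-stage universe}
\label{sec:multi}

\subsection{Smoothing the Hubble radius}

A regular state must therefore depart from \eqref{WT} somewhere in region I. A thin layer is enough. Fix $\delta>0$ and take any smooth $\U_\delta$ with $\U_\delta'>0$ which equals \eqref{U} for $|s|\ge\delta$. Since $s\ge u$ in \eqref{D}, {\em the resulting state is Hadamard everywhere and coincides with the $T$-vacuum in the region $r<\eta-\delta$}. Equations \eqref{WT}--\eqref{rho} hold there unchanged.

The effect of the layer is felt outside. Let $u<-\delta$, so that also $v>\delta$. The integral of $S''$ over the real line vanishes, and the range $|s|>\delta$ alone contributes $3/(2\delta^3)$ to that of $S^2$. For $\xi=1/6$, Eq.~\eqref{schw} then gives
\be
{\cal E}=\frac{1}{1440\pi^2a^4r}\left[6\int_{-\infty}^\infty S^2ds-\frac{15}{2}\Big(\frac1{|u|^3}+\frac1{v^3}\Big)\right]
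\ \ge\ \frac{1}{160\pi^2a^4r}\left[\frac1{\delta^3}-\frac56\Big(\frac1{|u|^3}+\frac1{v^3}\Big)\right].
\label{lower}
\ee
At a fixed point, the correction \eqref{xi} depends on the smoothing only through $\int_{-\delta}^{\delta}S\,ds$, and does so linearly. By the Schwarz inequality this integral is at most $(2\delta\int S^2ds)^{1/2}$ in modulus, so it cannot compete with the first term of \eqref{lower}. Thus {\em for every coupling and every choice of $\U_\delta$, the energy density at each super-Hubble point grows at least as $\delta^{-3}$ when $\delta\to0$}.

\subsection{Other stages and backreaction}

For $\xi=1/6$ the field $\chi$ obeys the flat wave equation whatever the scale factor. The smoothed states and Eq.~\eqref{schw} then hold through any smooth sequence of inflationary, radiation, matter and dark energy stages. The reference state $|0_{\rm C}\rangle$ is now the one that evolves from the Bunch-Davies vacuum.

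Take $\U_\delta(s)=\delta^2\,\U_1(s/\delta)$ with a fixed profile $\U_1$. Then $|6S^2-S''|\le M/\delta^4$, where the number $M$ depends only on the profile. The background radiation has density ${\cal E}_{\rm rad}=3\kappa^2/(8\pi Ga^4)$, and $\kappa\eta_r^2=1/{\cal H}$. At all points after inflation we therefore have
\be
\frac{|{\cal E}|}{{\cal E}_{\rm rad}}\le\frac{M}{270\pi}\,G{\cal H}^2\Big(\frac{\eta_r}{\delta}\Big)^4,\qquad\text{while}\qquad
\frac{{\cal E}}{{\cal E}_{\rm rad}}\bigg|_{r=0}=\frac{G{\cal H}^2}{12\pi}\Big(\frac{\eta_r}{\eta}\Big)^4\quad(\eta>\delta).
\ee
If $\delta$ is of the order of the comoving Hubble radius at the end of inflation, the excess energy is uniformly small whenever $G{\cal H}^2\ll1$. At the centre it is further suppressed by four powers of the expansion during the radiation stage. For this coupling there is thus little prospect of the imprint on the microwave background considered in \cite{ams}.

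One can also adapt the vacuum itself to another stage. For $a\propto\eta^{p-1}$ with $p>1$, the function $\U\propto{\rm sgn}(s)|s|^p$ again makes $T$ the proper time at $r=0$. Now $6S^2-S''=3(p^4-1)/(2s^4)$, so \eqref{TT} is multiplied by $(p^4-1)/15$. The spectrum is $(2\pi\omega)^{-1}\int d\nu\,|B_\nu|^2$, with $B_\nu$ given in Appendix \ref{app:bog}. For matter domination, $p=3$, we find $|B_\nu|^2=\sinh(\pi\nu/3)/\sinh\pi\nu$ and
\be
\langle n_\omega\rangle=\frac{1}{2\sqrt3\,\pi\,\omega}
\ee
in every partial wave of the conformally coupled field.

\section{Discussions}
\label{sec:disc}

The field equation in the $(T,R)$ frame does not separate, but it is solved by plane waves with a reparametrized phase. This reduces the four dimensional problem to one variable, and gives the modes \eqref{pw2}, the spectra \eqref{spectra}, the two point function \eqref{WT} and the energy density \eqref{rho} in closed form.

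The solution also shows how far the analogy with the Unruh effect goes. Inside the Hubble radius it is closer than was thought, since the $T$-vacuum has the exact temperature \eqref{temp}. Globally, however, the $T$-vacuum cannot play the role of the Minkowski vacuum. It is singular on and beyond the Hubble radius, and so is every state of polynomial growth that the central observer cannot tell apart from it. The smoothed states keep its interior physics and are free of this defect.

Some limitations remain. The proof in Appendix \ref{app:nogo} uses polynomial growth and agreement up to arbitrarily late times, and we make no claim without these conditions. Beyond the radiation stage our formulas require conformal coupling. A minimally coupled field undergoes the additional mixing studied in \cite{smp}, and it would be interesting to combine the two effects.

\appendix

\section{Uniqueness of the modes}
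\label{app:unique}

Let $\chi$ satisfy \eqref{asym}. After subtracting a multiple of $\psi_{\Omega lm}$ we may assume $c_1=0$, and we must show that $\chi=0$. Let $f$ be a test function and $F$ the retarded solution of $\partial^2F=f$. Let $\theta_t(\eta)$ be the translate of a fixed smooth step, equal to $1$ for $\eta\le t$ and to $0$ for $\eta\ge t+1$. Then $\theta_tF$ is a test function, so for large $t$ the field equation gives
\be
\int d^4x\,\chi f=-\int d^4x\,\chi\,\big(2\theta_t'\,\partial_\eta F+\theta_t''F\big).
\ee
By the retarded potential formula, the bracket and its derivatives are $O(1/t)$. They are supported where $|\eta-r|$ is bounded, in a region of volume $O(t^2)$. The $o(1/r)$ part of $\chi$ therefore contributes $o(1)$. The term $c_2e^{-i\Omega V}Y_{lm}/r$ contributes $O(1/t)$ after one integration by parts in $\eta$, because $\partial_\eta V=\kappa v\ge\kappa t$. Letting $t\to\infty$ we get $\int\chi f=0$ for every $f$.

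\section{Calculation of the Bogolyubov coefficients}
\label{app:bog}

We treat $\U=\lambda\,{\rm sgn}(s)|s|^p$ for any $p\ge1$, with
\be
\psi_\nu=\int_0^\infty\frac{d\Omega}{\sqrt{2\pi p\,\Omega}}\,(\lambda\Omega)^{i\nu/p}\,\psi_\Omega .
\ee
The two bases in \eqref{mellin} correspond to $p=\lambda=1$ and to $p=2$, $\lambda=\kappa/2$. First let $0<{\rm Im}\,\nu<1$. Inserting a factor $e^{-\epsilon\Omega}$ and removing it by dominated convergence, we obtain the locally integrable function
\be
\sqrt{16\pi^3}\;\psi_\nu=\sqrt{\frac p{2\pi}}\;\Gamma\Big(1+\frac{i\nu}p\Big)\,\frac{|s|^{-i\nu}}{is}\,e^{\pm\pi\nu/2p},\qquad \pm s>0 .
\ee
Setting $p=1$ gives $\varphi_\nu$. The analytic continuation of $\varphi^*_{-\nu}$ is the same as $\varphi_\nu$, with $e^{\pm\pi\nu/2}$ replaced by $-e^{\mp\pi\nu/2}$. The relation $\psi_\nu=A_\nu\varphi_\nu+B_\nu\varphi_{-\nu}^*$ is thus equivalent to the two equations
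\be
C_\nu\,e^{\pm\pi\nu/2p}=A_\nu e^{\pm\pi\nu/2}-B_\nu e^{\mp\pi\nu/2},\qquad C_\nu=\sqrt p\;\frac{\Gamma(1+i\nu/p)}{\Gamma(1+i\nu)},
\ee
whose solution is
\be
A_\nu=C_\nu\,\frac{\sinh\left[\frac{\pi\nu}2\left(1+\frac1p\right)\right]}{\sinh\pi\nu},\qquad
B_\nu=-C_\nu\,\frac{\sinh\left[\frac{\pi\nu}2\left(1-\frac1p\right)\right]}{\sinh\pi\nu}.
\label{ABp}
\ee

We must check that no term supported at $s=0$ appears for real $\nu$. For a test function $h$, the integral $\int ds\,h\,\U'e^{-i\Omega\U}$ is bounded in $\Omega$. It is also $O(\Omega^{-1-1/p})$, by two integrations by parts and the bound $\int_0^se^{-i\Omega\U}=O(\Omega^{-1/p})$. The smeared modes are therefore continuous in $\nu$ down to the real axis, and the relation holds there as an identity of distributions.

For real $\nu$ we have $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, so $|C_\nu|^2=\sinh\pi\nu/\sinh(\pi\nu/p)$. The identity $\sinh^2(x+y)-\sinh^2(x-y)=\sinh2x\sinh2y$ gives $|A_\nu|^2-|B_\nu|^2=1$, and $B_\nu/A_\nu$ is even in $\nu$. The moduli in \eqref{ABp} coincide with those found in two dimensions in \cite{azizi}, whose parameter $\kappa$ is our $p$. For $p=2$ and $x=\pi\nu/4$,
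\be
|B_\nu|^2=\frac{\sinh^2x}{\sinh4x\,\sinh2x}=\frac1{8\cosh^2x\,\cosh2x}=\frac1{4\cosh2x}-\frac1{8\cosh^2x},
\ee
which completes the derivation of \eqref{AB}.

\section{Derivation of the expansion \eqref{Dexp}}
\label{app:delta}

Put $\epsilon=s-\tilde s$ and $y=[\U(s)-\U(\tilde s)]/\sqrt{\U'(s)\U'(\tilde s)}$, so that $\Delta=y^{-2}-\epsilon^{-2}$. As a function of $s$, $y$ solves $y''+\frac12Sy=0$, with $y=0$ and $y'=1$ at $s=\tilde s$. Its Taylor series, with coefficients at $\tilde s$, is
\be
y=\epsilon-\frac{S}{12}\,\epsilon^3-\frac{S'}{24}\,\epsilon^4+\Big(\frac{S^2}{480}-\frac{S''}{80}\Big)\epsilon^5+\dots
\ee
About the midpoint, where $y$ is odd in $\epsilon$, this becomes $y=\epsilon-\frac1{12}S\epsilon^3+\frac1{480}(S^2-S'')\epsilon^5+O(\epsilon^7)$. Expanding $y^{-2}$ gives \eqref{Dexp}.

\section{Failure of the Hadamard condition in region II}
\label{app:nogo}

The set of points near which a state is Hadamard is open, so it suffices to treat points with $r>\eta$. Assume conditions (a) and (b) of Section \ref{sec:nogo}, and suppose that $W-W_{\rm C}$ is smooth near $(x_0,x_0)$ for some such point $x_0$. After a rotation,
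\be
x_0=(\eta_0,\x_0),\qquad \x_0=(r_\perp,0,\eta_0),\qquad r_\perp>0 .
\ee
Choose $\epsilon>0$ so that the ball $|\x-\x_0|\le2\epsilon$ of the slice $\eta=\eta_0$ lies in the neighborhood where smoothness holds.

\subsection{Preliminaries}

For a complex test function $f$ let $\hat f(k)=\int d^4x\,fe^{ik\cdot x}$. The smeared field can be written on the slice $\eta_0$ as $\chi(f)=\int d^3x\,(\phi\,\partial_\eta\chi-\chi\,\partial_\eta\phi)$, where $\phi$ is the solution
\be
\phi=i\int\frac{d^3k}{(2\pi)^3\,2\omega}\left[\hat f(-k)e^{ik\cdot x}-\hat f(k)e^{-ik\cdot x}\right],\qquad k^0=\omega=|\bk| .
\label{sol}
\ee
By positivity of the state, $\|\phi\|=\langle\chi(f)^\dagger\chi(f)\rangle^{1/2}$ is a seminorm. Condition (b) gives an integer $K$ with
\be
\|\phi\|\le C\,|\phi|_K,\qquad |\phi|_K=\max_{|\alpha|\le K}\ \sup_{\x}\ (1+|\x|)^K\big(|\partial_\x^\alpha\phi|+|\partial_\x^\alpha\partial_\eta\phi|\big)\Big|_{\eta_0}.
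\label{tempered}
\ee
The seminorm thus extends to all solutions with Schwartz data. So does the seminorm $\|\phi\|_{\rm C}$ of the cosmological vacuum, which vanishes when the second term of \eqref{sol} is absent.

With $F=\hat f\,e^{-ik^0\eta_0}$, the spatial Fourier transforms of the data of $\phi$ are
\be
\frac{F(\omega,\bk)-F(-\omega,\bk)}{2i\omega},\qquad -\frac{F(\omega,\bk)+F(-\omega,\bk)}{2}.
\label{data}
\ee
Both are even in $\omega$ and hence smooth at $\bk=0$. More precisely, for $|\bk|\le1$ their derivatives of order $K$ are bounded by those of $F$ up to order $2K+1$ on the set $|k^0|\le|\bk|\le1$. This follows by repeated use of $G(\omega)/\omega=\int_0^1G'(t\omega)\,dt$ for odd $G$.

The image term in \eqref{WT} equals $(16\pi^3)^{-1}\int d\n\int_0^\infty dy\,y\,e^{-ys}e^{-y\tilde s}$, and $W_{\rm C}$ is positive. If $f$ is supported close enough to the central worldline, condition (a) therefore gives, for any $j>0$,
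\be
\|\phi\|^2\ \ge\ \frac1{16\pi^3}\int d\n\int_j^{2j}dy\;y\,|\hat f(iyn)|^2 .
\label{laplace}
\ee
This inequality extends to $f=P(\partial)[h(\eta)\delta^3(\x)]$, where $P$ is a polynomial and $h$ is a Schwartz function vanishing for $\eta\le0$. To see this, approximate $h$ in the Schwartz topology by functions of compact support in $\eta>0$, and mollify the delta function. The data \eqref{data} converge in the Schwartz topology, and so both sides of \eqref{laplace} converge.

\subsection{Choice of the source}

Let $q(k)=\frac12(k^0+k^3+ik^1)$. For $\n=(\hat n_1,\hat n_2,\hat n_3)$ we have
\be
\Big(\frac{1+\hat n_3}{2}\Big)^2\le|q(n)|^2\le\frac{1+\hat n_3}{2},
\label{q}
\ee
so $|q(n)|\le1$, with equality only at the north pole. For $\bz=\zeta\n$ with $\n$ near that pole, define
\be
\Lambda(\bz)=\zeta\eta_0-\bz\cdot\x-i\ln q(n),\qquad {\rm Im}\,\Lambda\ge0 .
\ee
At $\bz=(0,0,\zeta_0)$ with $\zeta_0=1/(2r_\perp)$ one finds $\nabla\Lambda=\x_0-\x$. We fix a compact interval $J\subset(0,\infty)$ around $\zeta_0$ and a polar cap, so small that
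\be
|\nabla\Lambda-(\x_0-\x)|\le\epsilon/2
\label{grad}
\ee
for $\zeta\in J$ and $\n$ in the cap. The left side does not depend on $\x$.

Let $\varrho\ge0$ be a nonzero smooth function supported in the interior of $J$, and put
\be
\Psi(z)=\frac i\pi\int\frac{\varrho(t)\,dt}{z+t}.
\ee
This function is analytic in the upper half plane, and it is bounded together with all its derivatives up to the real axis. On that axis ${\rm Re}\,\Psi(z)=\varrho(-z)$. Above it ${\rm Re}\,\Psi>0$, so
\be
\gamma\equiv\min_{1\le y\le2}{\rm Re}\,\Psi(iy)>0 .
\ee
Let also $E(z)=\int dt\,\varrho(t)e^{izt}$. It is bounded and analytic in the upper half plane, Schwartz on the real axis, and positive on the imaginary axis.

We now fix $N$ with $\gamma N>2K+3$ and define, for large integers $j$,
\be
\hat f(k)=\left[\frac{q(k)}{k^0+i}\right]^jE(k^0/j)\;j^{\,N\Psi(k^0/j)} .
\label{source}
\ee
This is the polynomial $q^j$ times a Schwartz function of $k^0$ which is bounded and analytic in the upper half plane. By the Paley-Wiener theorem the latter is the transform of a Schwartz function $h$ vanishing for $\eta\le0$. Hence \eqref{laplace} applies. All constants below are independent of $j$.

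\subsection{Lower bound}

For $j\le y\le2j$ we have $[y/(y+1)]^j\ge1/e$, so $|\hat f(iyn)|\ge c\,|q(n)|^j\,j^{\gamma N}$ with $c>0$. By \eqref{q}, $\int d\n\,|q(n)|^{2j}\ge4\pi/(2j+1)$. Equation \eqref{laplace} then gives
\be
\|\phi\|\ge c'\,j^{\gamma N},\qquad c'>0 .
\label{low}
\ee

\subsection{Upper bound}

Let $\vartheta$ be smooth, supported in $J$, and equal to $1$ near the support of $\varrho$. Split $\hat f=\hat f_1+\hat f_2$ with $\hat f_1=\vartheta(-k^0/j)\hat f$, and let $\phi=\phi_1+\phi_2$ be the corresponding splitting of \eqref{sol}.

On the support of $\hat f_2$ the last factor in \eqref{source} has modulus one. Its derivatives are bounded, since each brings a factor $O(j^{-1}\ln j)$. Moreover $|q(k)/(k^0+i)|\le1$ both on the light cone and on the set $|k^0|\le|\bk|\le1$, so each derivative of the first factor costs at most $Cj$. Finally, $E(k^0/j)$ decays rapidly for $|k^0|\gg j$. To estimate $|\phi_2|_K$ from \eqref{data} we need $K$ derivatives, $K$ powers of $\bk$ and an integration over $d^3k$. The region $|\bk|\ge1$ gives $O(j^{2K+3})$ and the region $|\bk|\le1$ gives $O(j^{2K+1})$. By \eqref{tempered},
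\be
\|\phi_2\|\le C\,j^{2K+3}.
\label{up2}
\ee

The solution $\phi_1$ contains only the first term of \eqref{sol}, so $\|\phi_1\|_{\rm C}=0$. With $\bk=j\bz$, its two Cauchy data have the form
\be
\int d^3\zeta\;m_j(\zeta)\,q(n)^j\,e^{ij(\zeta\eta_0-\bz\cdot\x)},\qquad
m_j\propto\frac{j^2}{\zeta}\,(j\zeta)^d\,\vartheta(\zeta)\,E(-\zeta)\,j^{N\Psi(-\zeta)}\Big(1-\frac{i}{j\zeta}\Big)^{-j},
\ee
with $d=0$ or $1$. Each derivative of $m_j$ costs at most a factor $O(\ln j)$. All its derivatives are therefore $O(j^{\,4+N\max\varrho})$, with an exponent independent of their order.

We divide the integral smoothly into a part inside the cap and a part away from the pole. In the second part $|q(n)|$ is bounded away from $1$, so it is exponentially small in every Schwartz seminorm. In the first part the last two factors equal $e^{ij\Lambda}$, whose modulus is at most $1$. For $|\x-\x_0|\ge\epsilon$, Eq.~\eqref{grad} gives $|\nabla\Lambda|\ge|\x-\x_0|/2$, and the higher derivatives of $\Lambda$ do not depend on $\x$. Each integration by parts with the operator $(ij|\nabla\Lambda|^2)^{-1}\,\nabla\Lambda^*\cdot\nabla$ then gains a factor $(j|\x-\x_0|)^{-1}$. The same argument applies to the $\x$ derivatives of the data.

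Let $\phi_1^{\rm loc}$ be the solution whose data are those of $\phi_1$ times a smooth cut-off, equal to $1$ for $|\x-\x_0|\le\epsilon$ and to $0$ for $|\x-\x_0|\ge2\epsilon$. We have just shown that every Schwartz seminorm of the data of $\phi_1-\phi_1^{\rm loc}$ is $O(j^{-\infty})$, that is, smaller than any inverse power of $j$. Hence both $\|\phi_1-\phi_1^{\rm loc}\|$ and $\|\phi_1^{\rm loc}\|_{\rm C}$ are $O(j^{-\infty})$.

It remains to estimate $\|\phi_1^{\rm loc}\|^2-\|\phi_1^{\rm loc}\|^2_{\rm C}$. This pairs the data of $\phi_1$ with $W-W_{\rm C}$ and its time derivatives, multiplied by the cut-off in each argument. By the Hadamard assumption these kernels are smooth and compactly supported, so their Fourier transforms decay rapidly. The transforms of the data are polynomially bounded in $j$ and supported at $|\bk|\in jJ$. The difference is thus also $O(j^{-\infty})$, and so is $\|\phi_1\|$.

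Together with \eqref{low}, \eqref{up2} and the triangle inequality, this gives $c'j^{\gamma N}\le C'j^{2K+3}$ for all large $j$. That contradicts the choice of $N$, so the state is not Hadamard near $x_0$.

\end{document}
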